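\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\aff}{aff}

\title[Reconstructing polytopes from few 2-faces]{Reconstructing polytopes without the 2-faces at their nonsimple vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph of a polytope, $2$-skeleton, reconstruction, nonsimple vertex}
\subjclass[2020]{Primary 52B05; Secondary 52B12}

\begin{document}

\begin{abstract}
A $d$-polytope with at most $d-2$ nonsimple vertices is known to be determined by its $2$-skeleton, and is conjectured to be determined by its graph. We show that the $2$-faces through the nonsimple vertices are never needed: such a polytope is determined by its graph together with those $2$-faces that have at least six vertices, all of them simple. This proves the conjecture for every polytope without $2$-faces of that kind, whatever its number of vertices and whatever the degrees and positions of its nonsimple vertices. In both statements the bound $d-2$ is optimal for each $d\ge4$. We also show that one may instead specify the $2$-faces through all but two of the nonsimple vertices.
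\end{abstract}

\maketitle

\section{Introduction}

A vertex of a $d$-polytope is \emph{simple} if it has degree $d$, and \emph{nonsimple} if its degree is larger. We say that two polytopes \emph{have the same graph} when their vertex sets have been identified by a graph isomorphism. A face of one of them is \emph{shared} if its vertex set is also the vertex set of a face of the other. A $d$-polytope is \emph{reconstructible from its graph} if every $d$-polytope with the same graph has the same faces.

Simple polytopes are reconstructible from their graphs, by the theorem of Blind and Mani \cite{BliMan87} and Kalai \cite{Kal88}. Doolittle, Nevo, Pineda-Villavicencio, Ugon and Yost \cite{DNPUY19} investigated how many nonsimple vertices this theorem tolerates. They proved that the graph suffices when there are at most two, and that the $2$-skeleton suffices when there are at most $d-2$. They also showed that with $d-1$ nonsimple vertices even the $(d-3)$-skeleton may fail to suffice, and they asked whether the thresholds for the graph and for the $2$-skeleton ever differ \cite[Problem~1.2]{DNPUY19}. Pineda-Villavicencio, Ugon and Yost \cite[Conj.~4]{PUY20} conjectured that they do not: every $d$-polytope with at most $d-2$ nonsimple vertices should be reconstructible from its graph. They confirmed this for polytopes with at most $d+4$ vertices, for those with $d+k$ vertices of which at most $d-k+3$ are nonsimple ($k\ge5$), and for those with $\sum_v(\deg v-d)\le d-1$.

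The known methods meet their obstacle at the faces through nonsimple vertices. Kalai's argument orders the vertices and counts faces by their last vertex, and at a nonsimple vertex the graph does not tell us how many faces end there. Joswig \cite[Thm.~2.3]{Jos00} overcomes this by taking the vertex figures as part of the data. In \cite{DNPUY19} one nonsimple vertex is placed first and the other last, which leaves no room for a third. We prove that the faces through the nonsimple vertices are determined by the graph and the remaining $2$-faces.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $d\ge3$, let $P$ and $Q$ be $d$-polytopes with the same graph, and let $N$ be a set of at most $d-2$ vertices that includes all the nonsimple ones. The following are equivalent.
\begin{enumerate}[(1)]
\item $P$ and $Q$ have the same faces.
\item Every $2$-face of $P$ that is disjoint from $N$ and has at least six vertices is shared.
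\item For some $N_0\subseteq N$ with $|N_0|\le2$, every $2$-face of $P$ that meets $N\setminus N_0$ is shared.
\end{enumerate}
\end{theorem}

The substance of the theorem is that (2) implies (1). Condition (2) does not assume that the $2$-faces of $Q$ disjoint from $N$ are faces of $P$. When it is vacuous we therefore obtain reconstruction from the graph alone, among all $d$-polytopes.

\begin{corollary}\label{cor:graph}
Suppose that a $d$-polytope $P$ has a set of at most $d-2$ vertices that includes every nonsimple vertex and meets every $2$-face with at least six vertices. Then $P$ is reconstructible from its graph.
\end{corollary}

So the conjecture holds whenever every $2$-face with six or more vertices contains a nonsimple vertex. In particular it holds when all $2$-faces are triangles, quadrilaterals or pentagons, as happens for $0/1$-polytopes. Both the theorem and the corollary become false for every $d\ge4$ if $d-2$ is replaced by $d-1$; see Section~\ref{sec:conclusion}.

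In Section~\ref{sec:tangles} we split the disagreement between $P$ and $Q$ into connected pieces, called tangles. Section~\ref{sec:avoid} proves that (2) implies (1). Under (2), each tangle lies in a hyperplane through $N$. We pass from one tangle to another until we find one whose $2$-faces have no relative interior point in the affine hull of $N$, in either polytope. Such a tangle is then excluded by a count that treats one vertex or one edge of $N$ at a time. Section~\ref{sec:meet} proves that (3) implies (1), by localising the argument of \cite{DNPUY19} to a single tangle. In both sections the idea of counting local maxima is Kalai's \cite{Kal88}, in the form given to it for $2$-faces by Joswig, Kaibel and K\"orner \cite{JKK02}.

We do not settle the full conjecture. By Theorem~\ref{thm:main}, it is equivalent to a positive answer to the following question about simple vertices.

\begin{problem}
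Let two $d$-polytopes have the same graph and at most $d-2$ nonsimple vertices. Must every $2$-face whose vertices are all simple be shared?
\end{problem}

\section{Frames, strands and tangles}\label{sec:tangles}

From now on $P$, $Q$ and $N$ are as in Theorem~\ref{thm:main}, and $G(F)$ denotes the graph of a face $F$. The vertices in $N$ are \emph{special}, the other vertices are \emph{ordinary}, and an edge is \emph{ordinary} if both its ends are. Every ordinary vertex is simple in both polytopes.

We use the following standard facts freely; see \cite{Zie95}. The graph of a face is an induced subgraph. Any $k$ edges at a simple vertex $v$ are the edges at $v$ of a unique $k$-face; this face lies in their affine hull and in every face containing them. By Balinski's theorem \cite{Bal61}, the graph of a $k$-polytope is $k$-connected.

\subsection{Short cycles}

For simple polytopes the next lemma is \cite[Prop.~1.14]{PPS12}. We include a proof, as we assume simplicity only along the cycle.

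\begin{lemma}\label{lem:short}
An induced cycle $C$ of length $k\le5$ in the graph of a polytope bounds a $2$-face if all its vertices are simple.
\end{lemma}

\begin{proof}
Let $\Phi$ be the smallest face containing $C$, and let $j=\dim\Phi$. We must show that $j=2$. No facet of $\Phi$ contains $C$, so each meets $C$ in a union of disjoint paths. Crossing an edge of $C$ we enter exactly one facet of $\Phi$, and each vertex of $C$ lies in exactly $j$ of them. Hence there are $k$ paths altogether, and they have $j$ vertices on average.

Each path has at most $k-1$ vertices, which settles $k=3$. If $k\ge4$, each has at most $k-2$. Indeed, the two neighbours on $C$ of a vertex $v$ are nonadjacent vertices of a $2$-face through $v$, so a facet containing both also contains $v$.

The only remaining case is $k=5$ and $j=3$, with five paths of three vertices each. Two consecutive paths lie in distinct $2$-faces with a common edge on $C$, and these faces lie on opposite sides of $C$ in the $2$-sphere $\partial\Phi$. This is impossible because $5$ is odd.
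\end{proof}

\subsection{Tangles}

A \emph{frame} is a pair of edges at an ordinary vertex, called its \emph{root}. A frame lies in exactly one $2$-face of $P$ and one of $Q$, its \emph{$P$-face} and its \emph{$Q$-face}. If one of these is shared, the two coincide.

We cut the $2$-faces of $P$ into \emph{$P$-strands} as follows. The boundary cycle of a $2$-face disjoint from $N$ is a \emph{closed strand}. If a $2$-face meets $N$, we cut its boundary cycle at the special vertices, and each piece containing an ordinary vertex is a strand, called an \emph{arc}. The two ends of an arc are special. If they coincide, the arc is a \emph{loop}; this happens precisely when its $2$-face has only one special vertex. We define $Q$-strands in the same way. Each frame lies in exactly one $P$-strand and one $Q$-strand. A strand is \emph{shared} if it is a strand of both polytopes.

Join two unshared strands if they have a frame in common. The connected components of the resulting graph are the \emph{tangles}. Thus the $P$-strands and the $Q$-strands of a tangle are two partitions of one nonempty set of frames. By the \emph{$P$-faces} of a tangle we mean the $P$-faces of these frames.

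\begin{remark}\label{rmk:arcs}
A tangle has equally many $P$-arcs and $Q$-arcs. Twice either number counts the pairs consisting of a frame of the tangle and a special vertex of that frame.
\end{remark}

A frame with root $x$ \emph{forks along} its edge $xy$ if $y$ is ordinary and the $P$-face and the $Q$-face of the frame contain different frames with root $y$. A forking frame belongs to a tangle. Conversely, every unshared strand contains a forking frame, since otherwise the other strand through one of its frames would follow it all the way.

The next lemma rests on the propagation of facets along edges from \cite[Prop.~1]{Kai03} and \cite[Sec.~3]{DNPUY19}.

\begin{lemma}\label{lem:notangle}
If there are no tangles, then $P$ and $Q$ have the same faces.
\end{lemma}

\begin{proof}
Let $K$ be a facet of $P$. As $|N|\le d-2$, Balinski's theorem shows that the ordinary vertices of $K$ induce a nonempty connected graph. Let $K'$ be the facet of $Q$ that has the same edges as $K$ at one of them.

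Suppose that $K$ and $K'$ have the same edges at an ordinary vertex $x$, and let $xy$ be an ordinary edge of $K$. Consider the frame formed by $xy$ and the edge at $x$ outside $K$. Its $P$-face contains the edge at $y$ outside $K$, and its $Q$-face contains the edge at $y$ outside $K'$. The frame does not fork, so these edges are equal.

Hence $K$ and $K'$ have the same edges at every ordinary vertex of $K$. A special vertex of $K$ has at least $d-1$ neighbours in $K$, so it has an ordinary one. Thus every vertex of $K$ lies in $K'$, and the reverse inclusion holds by symmetry. So $P$ and $Q$ have the same facets, and therefore the same faces.
\end{proof}

Our means of passing from one tangle to another is that forks on a shared closed strand never occur alone.

\begin{lemma}\label{lem:secondfork}
Suppose that the frame $\{g_0,e\}$ forks along $e$, and that $e$ lies in a shared $2$-face $C$ disjoint from $N$. Let $T$ and $T'$ be the $3$-faces of $P$ and $Q$ containing $C$ and $g_0$. Then some frame contained in both $T$ and $T'$ forks along an edge of $C$ other than $e$.
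\end{lemma}

\begin{proof}
The edge $g_0$ is not in $C$, because the frame forks. Let $x_0,\dots,x_k$ be the vertices of $C$ in cyclic order, where $x_0$ is the root and $e=x_0x_k$. Let $g_i$ and $g_i'$ be the edges of $T$ and $T'$ at $x_i$ that are not in $C$. Then $g_0=g_0'$, while the hypothesis says that $g_k\ne g_k'$. For the first $i$ with $g_{i+1}\ne g'_{i+1}$, the frame $\{g_i,x_ix_{i+1}\}$ forks along $x_ix_{i+1}$.
\end{proof}

\section{Reconstruction from the 2-faces that avoid $N$}\label{sec:avoid}

In view of Lemma~\ref{lem:short}, the implication from (2) to (1) amounts to the following.

\begin{theorem}\label{thm:avoid}
If every $2$-face of $P$ disjoint from $N$ is shared, then $P$ and $Q$ have the same faces.
\end{theorem}

We argue by induction on $d$. Throughout this section we assume the hypothesis of the theorem, and we assume that the theorem holds in dimensions $3,\dots,d-1$. Then every $P$-strand in a tangle is an arc. By Lemma~\ref{lem:notangle} we may suppose that $N\ne\emptyset$, and our task is to show that there are no tangles.

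Affine notions refer to the positions of the vertices in $P\subset\mathbb R^d$ unless we say ``in $Q$''. Put $A=\aff N$, so that $\dim A\le d-3$, and write $\langle X\rangle=\aff(N\cup X)$.

\subsection{The span of a tangle}

No three vertices of a convex polygon are collinear. Hence
\begin{equation}\label{eq:span}
\langle F\rangle=\langle e\rangle\quad\text{if $F$ is a $2$-face of $P$ that meets $N$ and $e$ is an ordinary edge of $F$.}
\end{equation}
Two consecutive frames of a $Q$-strand have an ordinary edge in common. It follows that $\langle F\rangle$ is the same for all the $P$-faces $F$ of a tangle $\tau$. We call this subspace the \emph{span} $W_\tau$ of $\tau$, and we define the \emph{rank} of $\tau$ in $P$ by
\begin{equation}\label{eq:rank}
r_P(\tau)=\dim W_\tau-\dim A=2-\dim(A\cap\aff F).
\end{equation}
The rank is at most $2$, so $W_\tau\ne\mathbb R^d$. We first use this to make the hypothesis symmetric.

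\begin{lemma}\label{lem:symmetric}
Every $2$-face of $Q$ disjoint from $N$ is shared.
\end{lemma}

\begin{proof}
Suppose that $F'$ is an unshared $2$-face of $Q$ disjoint from $N$. Its boundary is a strand of a tangle $\tau$, so its vertices lie in $W_\tau$. Choose a vertex $x$ of $F'$ and an edge $g$ at $x$ not contained in $W_\tau$. Choose an affine function $\ell$ that vanishes on $W_\tau$ and is positive at the other end of $g$. Call a vertex \emph{positive} if $\ell$ is positive there; positive vertices are ordinary. Let $T'$ be the $3$-face of $Q$ containing $F'$ and $g$. The vertices of $F'$ have degree $3$ in $T'$, so any other $2$-face of $T'$ that meets $F'$ does so in an edge. Call these the \emph{side faces}.

\smallskip
\noindent\textbf{Claim 1.} Every side face is shared and disjoint from $N$, and its vertices outside $F'$ are positive.

Let $xy$ be an edge of $F'$ and let $C$ be the $P$-face of the frame $\{g,xy\}$. Since $\langle xy\rangle\subseteq W_\tau$ does not contain $g$, equation \eqref{eq:span} shows that $C$ is disjoint from $N$. So $C$ is shared, and it is the side face at $xy$. On the convex polygon $C$ the function $\ell$ vanishes along the edge $xy$ and is positive at one vertex, hence at every vertex other than $x$ and $y$. In particular the third edge of $T'$ at $y$ leads to a positive vertex. Repeating the argument around $F'$ proves the claim.

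\smallskip
Perturb $\ell$ to an affine function $f$ that is injective on the vertices and satisfies $f(v)<f(w)$ whenever $\ell(v)<\ell(w)$. Heights are measured by $f$. We have the following.
\begin{itemize}
\item[($*$)] If the root of a frame is positive and is lower than its other two vertices, then the $Q$-face of the frame is shared.
\end{itemize}
Indeed, the root is the lowest vertex of the $P$-face, which therefore misses $N$ and is shared.

\smallskip
\noindent\textbf{Claim 2.} Every vertex of $T'$ outside $F'$ is positive.

Let $B$ be the set of vertices of $T'$ outside $F'$ that are not positive, and suppose that $B\neq\emptyset$. Among the paths in $G(T')$ from $F'$ to $B$, choose one whose highest vertex $v$ is as low as possible. By Claim 1, $v$ is positive, so it is an inner vertex of the path. Let $a$ precede and $b$ follow $v$ on the path, and let $D$ be the $Q$-face of the frame $\{va,vb\}$. It is a face of $T'$.

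If $D$ is shared, then $v$ is its highest vertex. The rest of the boundary of $D$ then leads from $a$ to $b$ below $v$, contrary to the choice of the path.

If $D$ is not shared, then it is disjoint from $F'$ by Claim 1. Walk along its boundary from $v$ through $a$. By ($*$) the walk keeps descending for as long as it is at a positive vertex. It therefore reaches $B$ below $v$, and we have the same contradiction. This proves the claim.

\smallskip
By Claim 2 and ($*$), applied at the lowest vertex, every $2$-face of $T'$ disjoint from $F'$ is shared. So $F'$ is the only unshared $2$-face of $T'$. On the other hand, some frame of $F'$ forks along an edge $e$. Apply Lemma~\ref{lem:secondfork} to the side face $C$ at $e$. It gives a frame in $T'$ that forks along another edge of $C$. The $Q$-face of this frame is an unshared $2$-face of $T'$, and it is not $F'$ because $F'\cap C=e$. This contradiction proves the lemma.
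\end{proof}

From here on the roles of $P$ and $Q$ are interchangeable. All the strands of a tangle $\tau$ are arcs, and $\tau$ also has a span in $Q$ and a rank $r_Q(\tau)$.

\subsection{Finding a tame tangle}

We need a way of leaving the span of a tangle in both polytopes at once. This is where the induction hypothesis enters.

\begin{lemma}\label{lem:exit}
Suppose that a frame of a tangle $\tau$ forks along $e$. Then $e$ lies in a shared $2$-face $C$, disjoint from $N$, that is contained in the span of $\tau$ neither in $P$ nor in $Q$.
\end{lemma}

\begin{proof}
Let $x$ be the root and $F$ the $P$-face of the frame. For a set $I$ of edges at $x$, let $P_I$ and $Q_I$ be the faces of $P$ and $Q$ whose edges at $x$ are those in $I$. Let $Z_I$ be the vertex set of the component of $G(P_I)-N$ containing $x$. Call $I$ \emph{stable} if every vertex of $Z_I$ lies in $Q_I$ and has the same incident edges in $P_I$ and in $Q_I$. In that case $Z_I$ is also the component of $G(Q_I)-N$ containing $x$, so the notion is symmetric in $P$ and $Q$.

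\smallskip
\noindent\textbf{Claim 1.} If an affine subspace $W$ contains $N$ and $x$, then the set $I$ of edges at $x$ contained in $W$ is stable. The same holds in $Q$.

We have $P_I\subseteq W$. At any ordinary vertex of $P_I$, the edges contained in $W$ are exactly the edges of $P_I$. Indeed, they determine a face that lies in $W$ and contains $P_I$, and this face has no further edge at $x$.

Suppose that $P_I$ and $Q_I$ have the same edges at $y\in Z_I$, and let $z\in Z_I$ be a neighbour of $y$. Let $g\ne yz$ be an edge of $Q_I$ at $z$, and let $D$ be the $P$-face of the frame $\{yz,g\}$. If $D$ meets $N$, then $D\subseteq\langle yz\rangle\subseteq W$ by \eqref{eq:span}. Otherwise $D$ is shared. It is then a face of $Q_I$, so its two edges at $y$ lie in $P_I$, and again $D\subseteq W$. In both cases $g$ is an edge of $P_I$. As $P_I$ and $Q_I$ each have $|I|$ edges at $z$, they have the same ones. The claim follows since $Z_I$ is connected.

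\smallskip
\noindent\textbf{Claim 2.} If $I$ is stable, $|I|<d$ and $F\subseteq P_I$, then each of $P_I$ and $Q_I$ has at least $|I|-1$ special vertices.

Suppose that $P_I$ has at most $|I|-2$ special vertices. By Balinski's theorem, $Z_I$ contains all its ordinary vertices. Each of its special vertices has a neighbour in $Z_I$, so every vertex of $P_I$ lies in $Q_I$. Any further vertex of $Q_I$ would be separated from $Z_I$ in $G(Q_I)$ by the special vertices of $P_I$, contrary to Balinski's theorem. So $P_I$ and $Q_I$ have the same graph. By symmetry, this also holds if $Q_I$ has at most $|I|-2$ special vertices.

Now $|I|\ge3$, because $F$ meets $N$, and the induction hypothesis shows that $P_I$ and $Q_I$ have the same faces. But $F$ is not shared. This proves the claim.

\smallskip
Choose a maximal stable set $I$ subject to $|I|<d$ and $F\subseteq P_I$; one exists by Claim 1 applied to $W_\tau$. Claim 2 gives
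\[
\dim\langle P_I\rangle\le |I|+|N\setminus P_I|\le |I|+(d-2)-(|I|-1)=d-1.
\]
By Claim 1 and maximality, the edges at $x$ contained in $\langle P_I\rangle$ are exactly those of $I$. The same argument applies to $\langle Q_I\rangle$ in $Q$.

Take an edge $g\notin I$ at $x$. In each polytope the span of $\tau$ is $\langle e\rangle$, and since $e\in I$ it does not contain $g$. By \eqref{eq:span} the $P$-face $C$ of the frame $\{e,g\}$ is disjoint from $N$. It is therefore shared, and it has the required properties.
\end{proof}

Call a tangle \emph{tame in $P$} if $A$ misses the relative interior of each of its $P$-faces, and define tameness in $Q$ likewise. A tangle that is tame in $P$ has rank $1$ or $2$ there.

\begin{lemma}\label{lem:tame}
If there is a tangle, then there is one that is tame in both $P$ and $Q$.
\end{lemma}

\begin{proof}
Choose a tangle $\tau$ that maximises $r_P(\tau)+r_Q(\tau)$. If it is not as required, we may assume that $A$ contains a relative interior point $z$ of one of its $P$-faces $F$. Choose a frame of $\tau$ in $F$ that forks along an edge $e$, and let $F'$ be its $Q$-face. Take $C$ from Lemma~\ref{lem:exit}. Then Lemma~\ref{lem:secondfork} provides $3$-faces $T\supseteq F\cup C$ of $P$ and $T'\supseteq F'\cup C$ of $Q$, and a frame in both that forks along another edge of $C$. Let $F_2\subseteq T$ and $F_2'\subseteq T'$ be the $P$-face and the $Q$-face of this frame, and let $\tau_2$ be its tangle. Note that $F_2\ne F$, because $F\cap C=e$.

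The subspace $W_\tau$ contains $F$ but not $C$, so $W_\tau\cap\aff T=\aff F$. As $A\subseteq W_\tau$, we obtain
\[
A\cap\aff F_2\subseteq A\cap \aff T=A\cap\aff F.
\]
The inclusion is strict: $z\notin\aff F_2$, since $P\cap\aff F_2=F_2$. By \eqref{eq:rank}, $r_P(\tau_2)>r_P(\tau)$. The corresponding inclusion holds in $Q$ for $F_2'$, $T'$ and $F'$, and it gives $r_Q(\tau_2)\ge r_Q(\tau)$. This contradicts the choice of $\tau$.
\end{proof}

\subsection{Counting peaks}

Given a linear order of the vertices, a \emph{peak} is a frame whose root comes after its other two vertices. In the next lemma we put one vertex or edge of $N$ first, and all the other special vertices after the vertices at which we count. This is possible because they lie together on a hyperplane.

\begin{lemma}\label{lem:count}
Let $\tau$ be a tangle, and let $\ell$ be an affine function that vanishes on $N$ but not on all of $W_\tau$. Let $\Phi$ be a special vertex or an edge with special ends. Let $p$ and $q$ be the numbers of $P$-arcs and $Q$-arcs of $\tau$ that have both ends in $\Phi$ and satisfy $\ell\ge0$ at all their vertices. Then $q\le p$. If one of these $p$ arcs contains every vertex of $\Phi$, then $q<p$.
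\end{lemma}

\begin{proof}
If there is a $P$-arc $S_0$ as in the last sentence, let $F_0$ be its $2$-face; the vertices of $F_0$ are those of $S_0$. Otherwise put $F_0=\Phi$. In both cases $\ell\ge0$ on $F_0$, and the special vertices of $F_0$ are those of $\Phi$.

Choose affine functions $\psi_0$ and $\psi_1$ that are nonnegative on $P$ and vanish there exactly on $F_0$ and on $\Phi$, respectively. For $\eta>0$ put
\[
\lambda=\ell+\eta\psi_1,\qquad \psi=\psi_0+\eta^2\psi_1,\qquad h=\lambda/\psi.
\]
Both $\lambda$ and $\psi$ vanish on $\Phi$, and $h$ is defined at every vertex outside $\Phi$. As $\eta\to0$, it tends to $+\infty$ at the ordinary vertices of $F_0$, and to $\ell/\psi_0$ at the vertices outside $F_0$. Fix $\eta$ so small that every strict inequality between these limits already holds for $h$. Also fix an affine function $\theta$ that is injective on the vertices and is smaller on $\Phi$ than at any other vertex.

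Let $U$ be the set of ordinary vertices with $\ell\ge0$. Order the vertices as follows: first those of $\Phi$; then those of $U$, by decreasing $h$, with ties broken by increasing $\theta$; then all the rest. The ordinary vertices of $F_0$ come first within $U$. Let $t$ be the number of peaks that are frames of $\tau$ and have their root in $U$.

We first show that $t\le p$. Take such a peak, with root $v$ and $P$-face $F$. The affine function $f=\lambda-h(v)\psi$ vanishes at $v$. Each of the two neighbours $z$ of $v$ in $F$ satisfies
\begin{equation}\label{eq:lex}
f(z)>0,\qquad\text{or}\qquad f(z)=0\ \text{ and }\ \theta(z)<\theta(v).
\end{equation}
The polygon $F$ lies in the cone with apex $v$ spanned by these neighbours, so \eqref{eq:lex} holds for every vertex $z\ne v$ of $F$. In particular $h(z)\ge h(v)$ for all the vertices $z$ of $F$ outside $\Phi$. By the choice of $\eta$, it follows that $\ell\ge0$ on $F$.

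Suppose that $F$ has a special vertex $z\notin\Phi$. Then $h(z)\ge h(v)$ forces $\ell(v)=0$. The function $\ell$ is nonnegative on $F$, and it is not identically zero there because $\langle F\rangle=W_\tau$. So $vz$ is an edge of $F$. But $z$ comes after $v$, so the frame is not a peak, a contradiction.

Thus all the special vertices of $F$ lie in $\Phi$. The peak therefore lies on one of the $p$ arcs, and by \eqref{eq:lex} its root is the last vertex of that arc. Hence $t\le p$.

Each of the $q$ arcs has a peak at its last vertex, so $q\le t$. Suppose finally that $S_0$ exists. Consider the peak at its last vertex $v$, and the $Q$-arc $S'$ through this peak. If $S'$ is not among the $q$ arcs, then $q<t$. If it is, its ends lie in $F_0$. As $G(F_0)$ is an induced cycle and $S'\ne S_0$, the arc $S'$ has an ordinary vertex outside $F_0$. That vertex comes after $v$, so $S'$ has a second peak, and again $q<t$.
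\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Suppose that there is a tangle. By Lemma~\ref{lem:tame} there is a tangle $\tau$ that is tame in both polytopes. Let $n$ be its number of $P$-arcs, which by Remark~\ref{rmk:arcs} is also its number of $Q$-arcs. We first record what each rank implies in $P$; the same statements hold in $Q$.

If $r_P(\tau)=2$, then $A$ meets the plane of each $P$-face in a single point. So every $P$-arc is a loop, and no ordinary vertex of $\tau$ lies in $A$.

If $r_P(\tau)=1$, choose an affine function $\ell$ whose zero set in $W_\tau$ is $A$. By tameness, $\ell$ is either nonnegative or nonpositive on each $P$-face. By \eqref{eq:span} it is not identically zero on any ordinary edge of such a face, so the sign is the same for all of them. We may assume that $\ell\ge0$ at every vertex of $\tau$. The ends of a $P$-arc then lie on a supporting line of its $2$-face, so they are equal or adjacent.

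By symmetry, three cases remain.

\smallskip
\noindent\textbf{Case $r_P(\tau)=r_Q(\tau)=1$.} Let $\Phi$ be the vertex or edge formed by the ends of some $P$-arc of $\tau$. Let $p$ and $q$ count the $P$-arcs and the $Q$-arcs of $\tau$ with both ends in $\Phi$. Lemma~\ref{lem:count} gives $q<p$ when applied in $P$, and $p\le q$ when applied in $Q$.

\smallskip
\noindent\textbf{Case $r_P(\tau)=1$ and $r_Q(\tau)=2$.} Let $p_u$ and $q_u$ count the $P$-loops and the $Q$-loops of $\tau$ at $u\in N$. All the $Q$-arcs are loops, so Lemma~\ref{lem:count} gives
\[
n=\sum_{u\in N}q_u\le\sum_{u\in N}p_u\le n.
\]
Thus $q_u=p_u$ for every $u$. But some $p_u$ is positive, and then the lemma gives $q_u<p_u$.

\smallskip
\noindent\textbf{Case $r_P(\tau)=r_Q(\tau)=2$.} All the arcs are loops. Choose a $P$-face $F_0$ of $\tau$, with special vertex $u$, and an affine function on $\aff F_0$ that is zero at $u$ and positive at the other vertices of $F_0$. As $A\cap\aff F_0=\{u\}$, it extends to an affine function $\ell$ on $\mathbb R^d$ vanishing on $A$. After a small perturbation among such functions, $\ell$ is nonzero at every ordinary vertex of $\tau$.

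A \emph{sign change} of an arc is an ordinary edge of it at whose ends $\ell$ has opposite signs. The total number $s$ of sign changes is the same for the $P$-arcs and for the $Q$-arcs, since $2s$ counts the pairs consisting of a frame of $\tau$ and such an edge of that frame. A $P$-loop has at most one sign change, because it bounds a convex polygon and $\ell$ vanishes at its special vertex. Hence exactly $n-s$ of the $P$-arcs, and at least $n-s$ of the $Q$-arcs, have no sign change.

Now apply Lemma~\ref{lem:count} to $\ell$ and to $-\ell$, with $\Phi$ running through the special vertices, and add up. Because of $F_0$, at least one of the inequalities is strict. So fewer $Q$-arcs than $P$-arcs have no sign change.

\smallskip
Each case is contradictory. So there are no tangles, and Lemma~\ref{lem:notangle} completes the proof.
\end{proof}

\section{Reconstruction from the 2-faces that meet $N$}\label{sec:meet}

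It remains to show that (3) implies (1). For $N=\emptyset$ this is the theorem of Blind and Mani, and for $N=N_0$ it is the theorem of \cite{DNPUY19} on two nonsimple vertices. We follow the ideas of \cite{Kal88} and \cite[Sec.~4]{DNPUY19}.

\begin{theorem}\label{thm:meet}
Let $N_0\subseteq N$ with $|N_0|\le2$. If every $2$-face of $P$ that meets $N\setminus N_0$ is shared, then $P$ and $Q$ have the same faces.
\end{theorem}

\begin{proof}
Write $N_0=\{u,w\}$. If $N_0$ is smaller, the conditions below on the missing vertices are to be dropped. Suppose that $\tau$ is a tangle. A frame containing a vertex of $N\setminus N_0$ has a shared $P$-face, so all the arcs of $\tau$ have their ends in $N_0$. Let $c$ and $l$ count the closed $P$-strands and the $P$-loops of $\tau$, and let $c'$ and $l'$ be the corresponding numbers for $Q$.

For any face $F_0$ of $P$ that contains $u$ but not $w$, there is a linear order of the vertices that starts with $u$, continues with the rest of $F_0$, ends with $w$, and has one local maximum and one local minimum on each $2$-face of $P$. Indeed, a projective transformation makes supporting hyperplanes at $F_0$ and at $w$ parallel, and we may then use a perturbed linear function; compare \cite[Lem.~4.3]{DNPUY19}.

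Call a frame \emph{extremal} if its root comes before both or after both of its other vertices. In such an order a closed $P$-strand of $\tau$ has two extremal frames, a $P$-loop has one, and any other $P$-arc has none. A $Q$-strand has at least as many as a $P$-strand of the same kind. Hence $2c+l\ge2c'+l'$, and by symmetry
\begin{equation}\label{eq:equal}
2c+l=2c'+l'.
\end{equation}
In particular no $Q$-strand has more than the minimum number of extremal frames.

Suppose that $\tau$ has a $P$-loop at $u$, and take its $2$-face as $F_0$. Let $S'$ be the $Q$-strand through the peak of this loop. If $S'$ has $w$ as an end, that peak already takes it above the minimum. Otherwise $S'$ has an ordinary vertex outside the induced cycle $G(F_0)$, and so it has a second peak. Both are impossible. By symmetry $\tau$ has no loops at all. Then \eqref{eq:equal} and Remark~\ref{rmk:arcs} show that $\tau$ has equally many $P$-strands and $Q$-strands.

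Finally, choose a $P$-strand $S_0$ of $\tau$, taking an arc if there is one, and let $F_0$ be its $2$-face. The ends of all the arcs of $\tau$ lie in $F_0$. Order the vertices by a generic affine function that is smaller on $F_0$ than at any other vertex. Then reorder the vertices of $F_0$ so that its special vertices come first, followed by the ordinary vertices of each of its strands in their order along that strand.

Any other $2$-face of $P$ meets $F_0$ in at most an edge, so every $P$-strand of $\tau$ has exactly one peak. Every $Q$-strand of $\tau$ has at least one. The $Q$-strand through the peak of $S_0$ leaves $F_0$, so it has at least two. Hence $\tau$ has fewer $Q$-strands than $P$-strands, a contradiction. Lemma~\ref{lem:notangle} completes the proof.
\end{proof}

Since (1) plainly implies (2) and (3), Theorem~\ref{thm:main} follows from Lemma~\ref{lem:short} and Theorems~\ref{thm:avoid} and~\ref{thm:meet}. Corollary~\ref{cor:graph} is the case in which (2) is vacuous.

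\section{Concluding remarks}\label{sec:conclusion}

The bound $d-2$ cannot be raised. For each $d\ge4$, the polytopes $Q^1_d$ and $Q^2_d$ of \cite[Sec.~2]{DNPUY19} have the same graph, different numbers of facets, and a set $X$ of $d-1$ nonsimple vertices. Every $2$-face of $Q^2_d$ is a face of $Q^1_d$. So (2) and (3) hold with $P=Q^2_d$, $Q=Q^1_d$ and $N=X$, while (1) fails. Moreover, each facet of these polytopes misses at most one vertex of $X$. A $2$-face through a simple vertex is an intersection of $d-2$ facets, so every $2$-face meets $X$. Thus Corollary~\ref{cor:graph} also fails with $d-1$ in place of $d-2$.

The set $N$ in Theorem~\ref{thm:main} may contain simple vertices, and this restricts any counterexample to the conjecture. Suppose that $P$ and $Q$ have the same graph, different faces, and $m\le d-2$ nonsimple vertices. Then $P$ has unshared $2$-faces consisting entirely of simple vertices, each with at least six of them, and no set of $d-2-m$ vertices meets all these faces. The same is true of $Q$.

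Our proof uses the convexity of both polytopes, and it establishes uniqueness without giving an efficient procedure. It would be interesting to know whether the facets can be computed in polynomial time from the graph and the $2$-faces in condition (2).

\end{document}
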